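\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\U}{\mathfrak{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathsf{S}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Invariant types without invariant means]{Invariant types without invariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $G$ definable in an NIP theory has an invariant mean on its definable subsets precisely when some global type is fixed by the connected component $G^{00}$.
Chernikov recently refuted Petrykowski's conjecture that, in any theory, the weaker hypothesis of a type with bounded orbit is enough.
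We settle the case of $G^{00}$-invariant types.
Our main theorem says that, for a group with such a type in a theory eliminating $\exists^{\infty}$, the criterion is valid in every expansion if, and only if, $G/G^{00}$ is amenable as a discrete group.
In particular, there is an inp-minimal expansion of the theory of real closed fields in which $\SO(3)$ has both a $G^{00}$-invariant type and a paradoxical decomposition into six definable pieces.
We deduce that the analogue of Petrykowski's conjecture for automorphism groups is also false.
\end{abstract}

\maketitle

\section{Introduction}

The view taken in this paper is that a type with a small orbit yields an invariant mean only because one can average over that orbit, and that without some tameness in the theory the compactness of the orbit is of no help in doing so.
The question goes back to Petrykowski, who conjectured that a definable group possessing a global type with bounded orbit is definably amenable \cite[Conjecture~0.1]{Newelski}.
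Conversano and Pillay \cite{CoP} proved this for o-minimal expansions of real closed fields, and Chernikov and Simon \cite{CS} proved it for all NIP theories.
In the NIP case more is true: a type with bounded orbit has stabilizer exactly $G^{00}$, its orbit is a copy of the compact group $G/G^{00}$, and the mean is obtained by lifting Haar measure \cite{HP,CS}.
Outside NIP, a generic colouring was used in \cite{CHKKMPR} to produce a group in a simple theory that is not definably amenable.
Chernikov \cite{Ch26} has now refuted Petrykowski's conjecture itself, in a simple expansion of the theory of non-abelian free groups, where a stabilizer of bounded index is built from finite quotients of a free group.

The theorem of \cite{Ch26} bounds the size of the orbit.
It does not assert that the stabilizer is type-definable, or that the type is invariant under automorphisms, and these are the properties from which the mean is constructed in the NIP case.
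Two questions therefore remain.
Does a $G^{00}$-invariant type force definable amenability?
And does the existence of enough types with bounded orbit under the automorphism group force a theory to be amenable in the sense of \cite{HKP}?
We answer both in the negative, and determine when the first has a positive answer.
Our construction uses the generic expansions of Winkler \cite{Winkler} and Chatzidakis and Pillay \cite{CP}, the idea from \cite{CHKKMPR} of making a paradoxical colouring generic, and, like \cite{Ch26}, a quotient of the group to control a stabilizer.
The rest of this section fixes the terminology; for background we refer to \cite{Simon} and \cite{Wagon}.

We write $\U$ for a monster model of a complete theory.
{\em Small} and {\em bounded} mean of cardinality less than its degree of saturation, and a {\em global type} is a complete type over $\U$.
Definable sets may involve parameters, and a {\em type-definable} set is an intersection of a small number of definable ones.
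Let $G$ be a definable group.
An {\em invariant mean} on $G$ is a finitely additive probability measure on the definable subsets of $G$ that is invariant under left translation.
If there is one, then $G$ is said to be {\em definably amenable} \cite{HPP}.
A {\em definable paradoxical decomposition} of $G$ consists of finite sets $S_{1}, S_{2} \subseteq G$ and a partition of $G$ into definable {\em pieces} $P_{j,s}$, where $j \in \{1,2\}$ and $s \in S_{j}$, such that
$$G = \bigcup_{s \in S_{1}} s^{-1}P_{1,s} = \bigcup_{s \in S_{2}} s^{-1}P_{2,s}.$$
The group acts on the global types concentrating on it by $g \cdot \tp(a/\U) = \tp(ga/\U)$.
We say that such a type $p$ is {\em $H$-invariant} if the following conditions hold.
\begin{description}

\item[{\rm (IT1)}] $H$ is a type-definable normal subgroup of $G$ of bounded index.

\item[{\rm (IT2)}] $h \cdot p = p$ for all $h \in H$.

\end{description}
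We shall see that $H$ is then the smallest type-definable subgroup of bounded index, usually denoted by $G^{00}$.

A theory {\em eliminates $\exists^{\infty}$} if, for every formula $\varphi(x,y)$ with $x$ a single variable, there is a bound on the sizes of those sets $\varphi(\U,b)$ that are finite.
It is {\em dp-minimal} if, given two mutually indiscernible sequences and a single element $a$, one of the sequences is indiscernible over $a$.
It is {\em inp-minimal} if there are no mutually indiscernible sequences $(b_{i})$ and $(b'_{i})$ and formulas $\varphi(x,y)$ and $\psi(x,y')$, with $x$ a single variable, such that $\varphi(x,b_{0}) \wedge \psi(x,b'_{0})$ is consistent whereas $\{\varphi(x,b_{i})\}_{i}$ and $\{\psi(x,b'_{i})\}_{i}$ are both inconsistent.
Every o-minimal theory is dp-minimal \cite{Simon}, and every inp-minimal theory is NTP$_{2}$ \cite[Section~2]{Ch14}.
Finally, a theory is {\em amenable} if every complete type over $\emptyset$ extends to an $\Aut(\U)$-invariant finitely additive probability measure on the definable sets \cite{HKP}.\\

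\noindent
{\bf Convention. }When a group such as $G/H$ is called {\em amenable}, without the word `definably', it is being regarded as a discrete group.\\

Our main theorem is Theorem~\ref{thm:main}: for theories eliminating $\exists^{\infty}$, an $H$-invariant type guarantees an invariant mean in all expansions exactly when $G/H$ is amenable.
In Theorem~\ref{thm:lie} we apply it to compact Lie groups, and obtain counterexamples in inp-minimal theories whenever the identity component is non-abelian.
The question about automorphism groups is answered in Theorem~\ref{thm:aut}.

\section{First results and examples}

In this section we collect what we need about invariant types and paradoxical colourings, and dispose of the case in which $G/H$ is amenable.

\subsection{Basics}

Let $H$ satisfy (IT1), let $M$ be a small model over which $G$ and $H$ are defined, and put $K = G/H$.
Recall that two tuples with the same type over $M$ are related by every $\Aut(\U/M)$-invariant equivalence relation with boundedly many classes \cite[Section~5.1]{Simon}.
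Thus the coset $gH$ depends only on $\tp(g/M)$.
For any elementary extension $N$ of $M$, we may therefore define
$$\pi \colon G(N) \rightarrow K$$
by sending $g$ to the coset of any realization of $\tp(g/M)$ in $\U$.
This is a homomorphism with kernel $H(N)$, and it is unchanged by elementary maps that fix $M$.

\begin{lemma}\label{lem:basics} Let $p$ be an $H$-invariant type.
\begin{enumerate}

\item The stabilizer of $p$ is $H$, so the orbit of $p$ is in bijection with $K$.

\item $H$ is contained in every subgroup of bounded index that is invariant over a small set. In particular, $H = G^{00}$.

\item Over any elementary extension $N$ of $M$ there is a complete type concentrating on $G$ and fixed by $H(N)$.
If $p$ is $\Aut(\U/M)$-invariant, this type can be chosen to be $\Aut(N/M)$-invariant as well.

\end{enumerate}
\end{lemma}
\begin{proof} (1) If $a$ realizes $p$, then $\pi(a)$ is determined by $p$, and $\pi(ga) = \pi(g)\pi(a)$.
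So $g \cdot p = p$ implies that $\pi(g) = 1$.

(2) Let $H'$ have bounded index and be invariant over the small model $M'$, and let $h \in H$.
Let $a \in \U$ realize the restriction of $p$ to $M'h$.
Then $ha$ and $a$ have the same type over $M'$.
Hence $H'ha = H'a$, and so $h \in H'$.

(3) Consider the formula $x \in G$ together with all formulas $\varphi(x,b) \leftrightarrow \varphi(hx,b)$, where $b \in N$ and $h \in H(N)$.
In the second case, add all formulas $\varphi(x,b) \leftrightarrow \varphi(x,b')$, where $b,b' \in N$ have the same type over $M$.
The parameters of finitely many of these formulas can be mapped elementarily over $M$ into $\U$, and the resulting formulas belong to $p$.
So the whole set is consistent, and any completion of it will do.
\end{proof}

\subsection{Paradoxical colourings}

Let $\Gamma$ be a group with distinguished finite non-empty subsets $S_{1}$ and $S_{2}$, and let $X$ be a left $\Gamma$-set.
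A {\em colour} is a pair $(j,s)$ with $j \in \{1,2\}$ and $s \in S_{j}$.
A {\em demand} is a pair $d = (x,j)$ with $x \in X$ and $j \in \{1,2\}$.
Put $\Sp(d) = S_{j}x$ and, for a set $D$ of demands, $\Sp(D) = \bigcup_{d \in D} \Sp(d)$.
We say that a point $y$ of colour $(j,s)$ {\em serves} the demand $(s^{-1}y,j)$.
Thus a coloured point serves exactly one demand $d$, and it lies in $\Sp(d)$.
A colouring of $X$ is {\em paradoxical} if every demand is served.
We say that $X$ is {\em expanding} if $|\Sp(D)| \geq 2|D|$ for every finite set $D$ of demands.

We shall use Hall's theorem in the following form \cite{Hall}: a family of finite sets has a system of distinct representatives provided that, for every $n$, any $n$ members of the family have a union of size at least $n$.

\begin{lemma}\label{lem:colour} Let $\theta \colon X \rightarrow Y$ be a map of $\Gamma$-sets.
\begin{enumerate}

\item A colouring is paradoxical if, and only if, its restriction to each orbit is.
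If $c$ is a paradoxical colouring of $Y$, then $c\theta$ is a paradoxical colouring of $X$.

\item An expanding $\Gamma$-set has a paradoxical colouring.

\item If $Y$ is expanding then so is $X$.
In particular, if some non-empty $\Gamma$-set is expanding then so is every free $\Gamma$-set.

\item If $\Gamma$ is not amenable, then $S_{1}$ and $S_{2}$ can be chosen so that $\Gamma$ is expanding under left translation.
If $\Gamma$ has a non-abelian free subgroup, they can be chosen with three elements each.

\end{enumerate}
\end{lemma}
\begin{proof} (1) Immediate.

(2) By Hall's theorem, the sets $\Sp(d)$ have distinct representatives.
If the representative for $(x,j)$ is $sx$ with $s \in S_{j}$, give it the colour $(j,s)$.
Colour the other points arbitrarily.

(3) Apply Hall's theorem to the family containing two copies of each set $\Sp(y,j)$.
We obtain elements $s(y,j,i) \in S_{j}$, for $i = 1,2$, such that $(y,j,i) \mapsto s(y,j,i)y$ is injective.
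Then $(x,j,i) \mapsto s(\theta(x),j,i)x$ is injective too.
For if two triples have the same image then, on applying $\theta$, we see that they have the same $\theta(x)$, $j$ and $i$, hence the same element $s$, and hence the same $x$.
So $X$ is expanding.
The last claim holds because a free $\Gamma$-set maps to every non-empty $\Gamma$-set.

(4) By F{\o}lner's criterion, there are a finite set $S_{0}$ and $\eta > 0$ such that $|S_{0}A| \geq (1+\eta)|A|$ for all finite $A \subseteq \Gamma$.
A suitable power $S$ of $S_{0}$ then satisfies $|SA| \geq 4|A|$, and we take $S_{1} = S_{2} = S$.

Suppose now that $a_{1}, \ldots, a_{4}$ freely generate a free subgroup, and take $S_{1} = \{1,a_{1},a_{2}\}$ and $S_{2} = \{1,a_{3},a_{4}\}$.
Join each demand $d$ to the three points of $\Sp(d)$.
Contracting the edges between $(x,j)$ and $x$ turns this graph into a disjoint union of Cayley graphs of the free group, so it is a forest.
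For $D$ finite and non-empty, the subgraph on $D \cup \Sp(D)$ has $3|D|$ edges.
Hence $3|D| < |D| + |\Sp(D)|$.
\end{proof}

A paradoxical colouring of $G$ with definable colour classes is the same thing as a definable paradoxical decomposition.

\begin{lemma}\label{lem:nomean}
A group with a definable paradoxical decomposition is not definably amenable.
\end{lemma}
\begin{proof} An invariant mean $\mu$ would satisfy $\sum_{s \in S_{j}} \mu(P_{j,s}) \geq 1$ for both values of $j$, whereas the measures of all the pieces add up to $1$.
\end{proof}

The next result says that finite portions of paradoxical colourings can be prescribed independently, provided that they are far apart.
Extension results of this kind for free groups are proved in \cite{CHKKMPR}.
Here the factor $2$ in the definition of expanding does the work.

\begin{proposition}\label{prop:glue} Let $X$ be a free expanding $\Gamma$-set, let $W \subseteq \Gamma$ be finite and non-empty, and let $m \geq 1$.
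Put
$$E = (S_{1} \cup S_{2})(S_{1} \cup S_{2})^{-1} \quad \mbox{and} \quad V(W,m) = W^{-1}E^{m|W|}W.$$
Let $x_{1}, \ldots, x_{m} \in X$ satisfy $x_{l} \notin V(W,m)x_{i}$ whenever $l \neq i$, and let $c_{1}, \ldots, c_{m}$ be paradoxical colourings of $\Gamma$.
Then $X$ has a paradoxical colouring $c$ such that $c(wx_{i}) = c_{i}(w)$ for all $w \in W$ and all $i$.
\end{proposition}
\begin{proof} Since $1 \in E$, the sets $Y_{i} = Wx_{i}$ are pairwise disjoint.
Colour their union $Y$ as prescribed, and call a demand {\em open} if no point of $Y$ serves it.
As in part (2) of Lemma~\ref{lem:colour}, it is enough to find distinct representatives for the sets $\Sp(d) \setminus Y$ with $d$ open.
If there are none then, by Hall's theorem, there is a minimal finite set $D$ of open demands such that
$$|\Sp(D) \setminus Y| < |D|.$$
The left-hand side is at least $2|D| - m|W|$, and so $|D| < m|W|$.

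Join two members $d,d'$ of $D$ when $\Sp(d)$ meets $\Sp(d')$.
The resulting graph is connected, since otherwise one of its components would already satisfy the displayed inequality.
Any two points of a set $\Sp(d)$ differ by an element of $E$.
It follows that any two points of $\Sp(D)$ differ by an element of $E^{m|W|}$.
By the assumption on the $x_{i}$, the set $\Sp(D)$ meets at most one of the $Y_{i}$.
It does meet one, say $Y_{i}$, because $|\Sp(D)| \geq 2|D|$.
In particular, $\Sp(D)$ lies in the orbit of $x_{i}$.

Now colour this whole orbit by $\gamma x_{i} \mapsto c_{i}(\gamma)$.
This colouring is paradoxical and agrees with the prescribed one on $Y_{i}$.
Each $d \in D$ is served by a point of $\Sp(d)$, and that point is not in $Y_{i}$ because $d$ is open.
Different demands are served by different points.
Hence $|\Sp(D) \setminus Y| = |\Sp(D) \setminus Y_{i}| \geq |D|$, a contradiction.
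\end{proof}

\subsection{Examples of invariant types}

In an NIP theory, every definably amenable group has a $G^{00}$-invariant type that is invariant over a small model \cite{HP}, \cite[Fact~3.3]{CS}.
For compact Lie groups this goes back to \cite{HPP}, and we include a direct argument.

Let $K$ be a compact Lie group with identity component $K^{\circ}$.
We regard $K$ as a closed subgroup of an orthogonal group.
By Chevalley's theorem, $K$ and $K^{\circ}$ are then real algebraic.
Let $k \subseteq \R$ be any countable real closed field over which both are defined, and let $G$ and $G^{\circ}$ be the corresponding definable groups.
Work in a real closed monster field $\U$ containing $\R$.
Taking standard parts of matrix entries gives a surjective homomorphism $\st \colon G \rightarrow K$.
Its kernel $H$ is defined by the conditions $|g_{il} - \delta_{il}| < 1/n$, so it satisfies (IT1), and it is contained in $G^{\circ}$.

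\begin{proposition}\label{prop:lietype}
The group $G$ has an $H$-invariant type that is invariant over $k$.
\end{proposition}
\begin{proof} Since $k$ is an elementary subfield of $\R$, the set $G^{\circ}(k)$ is dense in $K^{\circ}$.
So there is an ultrafilter $\mathcal{F}$ on $G^{\circ}(k)$ containing the trace of every dense open subset of $K^{\circ}$.
Let $q$ consist of the formulas over $\U$ that are satisfied by $\mathcal{F}$-almost all $g$.
This is a global type, and it is plainly invariant over $k$.
By quantifier elimination, it remains to show that if $f$ is a polynomial over $\U$ and $h \in H$, then $f(g)$ and $f(hg)$ have the same sign for $\mathcal{F}$-almost all $g$.

Choose real polynomials $f_{1}, \ldots, f_{r}$ that give a basis for the functions on $K^{\circ}$ defined by real polynomials of degree at most $\deg f$.
Polynomial identities valid on $K^{\circ}$ remain valid on $G^{\circ}$, so $f = \sum \lambda_{i}f_{i}$ on $G^{\circ}$ for some $\lambda_{i} \in \U$.
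If all $\lambda_{i}$ vanish there is nothing to prove.
Otherwise we may assume that $\max |\lambda_{i}| = 1$.
Then $\bar{f} = \sum \st(\lambda_{i})f_{i}$ is a non-zero analytic function on the connected manifold $K^{\circ}$, and so is non-zero on a dense open set.
For $g \in G^{\circ}(k)$ in that set, $f(g)$ and $f(hg)$ both have the non-zero standard part $\bar{f}(g)$.
\end{proof}

\subsection{Amenable quotients}

The following is the familiar averaging argument, and needs no assumption on the theory.

\begin{proposition}\label{prop:average}
If $G$ has an $H$-invariant type and $G/H$ is amenable, then $G$ is definably amenable.
\end{proposition}
\begin{proof} Let $p$ be the type, and let $\nu$ be a left-invariant finitely additive probability measure on all subsets of $G/H$.
For $X \subseteq G$ definable, put $X_{p} = \{gH \colon X \in g \cdot p\}$.
The map $X \mapsto X_{p}$ is a homomorphism of Boolean algebras that commutes with left translation.
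So $\mu(X) = \nu(X_{p})$ is an invariant mean.
\end{proof}

\begin{remark}{\em
In an NIP theory the sets $X_{p}$ are Haar measurable \cite{HP,CS}, so Haar measure can take the place of $\nu$.
We shall arrange instead for some of these sets to be the pieces of a paradoxical decomposition of $G/H$.}
\end{remark}

\section{The non-existence of invariant means}

We now show that the amenability assumption in Proposition~\ref{prop:average} cannot be weakened.
Everything will be deduced from the following construction.

\begin{theorem}[The paradoxical expansion]\label{thm:expansion}
Let $T_{0}$ be a complete one-sorted theory that eliminates $\exists^{\infty}$.
Let $G$ be a definable group with an $H$-invariant type, and suppose that $K = G/H$ is not amenable.
Then $T_{0}$ has a complete expansion $T$ with the following properties.
\begin{enumerate}

\item $G$ has a definable paradoxical decomposition in $T$.
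If $K$ has a non-abelian free subgroup, six pieces suffice.

\item $G$ has an $H$-invariant type in $T$.

\item If $T_{0}$ is dp-minimal, and algebraic closure in $T_{0}$ equals definable closure and has the exchange property, then $T$ is inp-minimal.

\end{enumerate}
\end{theorem}

We first fix some notation.
Apply part (4) of Lemma~\ref{lem:colour} to $K$, taking sets of size three when $K$ has a non-abelian free subgroup.
Choose one lift to $G$ of each element of the two sets.
This gives finite sets $S_{1},S_{2} \subseteq G$, and we let $\Gamma$ be the subgroup they generate.
Then $K$ is an expanding $\Gamma$-set, and so it has a paradoxical colouring $c_{K}$.
Moreover, every free $\Gamma$-set is expanding.

Choose a small model $M_{0}$ over which $G$, $H$ and the elements of $S_{1} \cup S_{2}$ are defined.
We add constants for its elements and pass to a definitional expansion with quantifier elimination.
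This affects none of the hypotheses, and we continue to write $T_{0}$ for the theory, and $L_{0}$ for its language.
Every model $N$ of $T_{0}$ now contains $M_{0}$, and the map $\pi \colon G(N) \rightarrow K$ is unchanged by every $L_{0}$-elementary map.

We call a subset $A$ of a model {\em closed} if it is algebraically closed in the sense of $L_{0}$.
In that case $A \supseteq M_{0}$, and the set $G(A)$ of points of $G$ with coordinates in $A$ is a free $\Gamma$-set under left translation.
Any union of $\Gamma$-orbits in $G(N)$ carries the paradoxical colouring $c_{K}\pi$, which we call the {\em standard colouring}.

We need two facts about $T_{0}$.
The first is \cite[Theorem~6.4.5]{Hodges}.
The second is \cite[Lemma~2.3]{CP}, and is the only place where elimination of $\exists^{\infty}$ is used.

\begin{proposition}\label{prop:facts} \mbox{}
\begin{enumerate}

\item Let $M$ and $M'$ be models of $T_{0}$ with a common closed subset $A$, on which the identity map is elementary.
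Then they can be embedded elementarily over $A$ in one model so that their intersection is $A$.

\item For every $L_{0}$-formula $\varphi(u_{1}, \ldots, u_{m},y)$, with the $u_{i}$ single variables, the set of $b$ such that $\varphi(u,b)$ has a solution in the monster model with all $u_{i} \notin \acl(b)$ is $\emptyset$-definable.

\end{enumerate}
\end{proposition}

Now let $\varphi(x_{1}, \ldots, x_{m},y)$ be an $L_{0}$-formula in which the $x_{i}$ range over $G$.
A tuple lies outside a set when one of its coordinates does.
So we may apply part (2) to each way of choosing one coordinate from each $x_{i}$, quantifying out the others, and take the disjunction.
By part (1), the resulting formula $\theta_{\varphi}(y)$ has the following meaning.
For $b$ in a model $M$ of $T_{0}$, we have $M \models \theta_{\varphi}(b)$ if, and only if, $\varphi(x,b)$ has a solution in some elementary extension $N$ with all $x_{i} \in G(N) \setminus G(M)$.

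Let $L$ be obtained from $L_{0}$ by adding a predicate $P_{\iota}$ for each colour $\iota$.
Let $T_{1}$ consist of $T_{0}$ together with the following axioms.
\begin{description}

\item[{\rm (PC1)}] The $P_{\iota}$ partition $G$ and define a paradoxical colouring.

\item[{\rm (PC2)}] The colouring of $G(M_{0})$ is the standard one.

\end{description}
The theory $T_{1}$ is consistent, and its class of models is closed under unions of chains.
So each of its models embeds in an existentially closed one.
Let $T$ consist of $T_{1}$ together with the following scheme.
\begin{description}

\item[{\rm (PC3)}] Let $W \subseteq \Gamma$ be finite and non-empty, and let $c_{1}, \ldots, c_{m}$ be paradoxical colourings of $\Gamma$.
Let $\varphi(x_{1}, \ldots, x_{m},y)$ be an $L_{0}$-formula which implies that all $x_{i} \in G$, and that $x_{l} \notin V(W,m)x_{i}$ whenever $l \neq i$.
Then
$$\forall y \Bigl( \theta_{\varphi}(y) \rightarrow \exists x \bigl( \varphi(x,y) \wedge \bigwedge_{i \leq m} \bigwedge_{w \in W} P_{c_{i}(w)}(wx_{i}) \bigr) \Bigr).$$

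\end{description}

\begin{lemma}\label{lem:companion}
The models of $T$ are precisely the existentially closed models of $T_{1}$.
Consequently $T$ is model complete, and every model of $T_{1}$ embeds in a model of $T$.
\end{lemma}
\begin{proof} Let $M$ be existentially closed, and consider an instance of (PC3) with $M \models \theta_{\varphi}(b)$.
Choose an $L_{0}$-elementary extension $N$ and a solution of $\varphi(x,b)$ with all $x_{i}$ in $X = G(N) \setminus G(M)$.
The $\Gamma$-set $X$ is free, and so expanding.
By Proposition~\ref{prop:glue}, it has a paradoxical colouring with the required values at the points $wx_{i}$.
Together with the colouring of $G(M)$, this makes $N$ a model of $T_{1}$ extending $M$.
The conclusion of (PC3) is existential and holds in $N$, so it holds in $M$.

Conversely, let $M \models T$, and let $N \supseteq M$ be a model of $T_{1}$ with colouring $c$.
Then $N$ is an $L_{0}$-elementary extension of $M$.
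By (PC1), an existential formula over $M$ is equivalent to a disjunction of formulas of the form
$$\exists z_{1} \ldots z_{r} \Bigl( \psi(z_{1}, \ldots, z_{r},b) \wedge \bigwedge_{n \leq r} P_{\iota_{n}}(z_{n}) \Bigr),$$
where $\psi$ is an $L_{0}$-formula.
Suppose that such a formula has witnesses in $N$.
Those witnesses that lie in $G(M)$ may be absorbed into the parameters $b$.
If none is left, the formula holds in $M$.
Otherwise, let $x_{1}, \ldots, x_{m} \in G(N) \setminus G(M)$ represent the distinct $\Gamma$-orbits of the remaining witnesses, and write $z_{n} = w_{n}x_{i(n)}$.
Let $W$ be the set of the $w_{n}$, and put $c_{i}(\gamma) = c(\gamma x_{i})$.
Each $c_{i}$ is a paradoxical colouring of $\Gamma$, and $c_{i(n)}(w_{n}) = \iota_{n}$.

Let $\varphi(x,y)$ say that all $x_{i} \in G$, that $x_{l} \notin V(W,m)x_{i}$ for $l \neq i$, and that $\psi(w_{1}x_{i(1)}, \ldots, w_{r}x_{i(r)},y)$ holds.
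Our representatives satisfy $\varphi(x,b)$, because they lie in distinct orbits.
Hence $M \models \theta_{\varphi}(b)$, and (PC3) supplies witnesses in $M$.

The last assertion follows by Robinson's test.
\end{proof}

From now on, $\U$ denotes a monster model of $T$, and $c$ its colouring.
The first part of the next lemma shows that this makes sense, and describes the types of $T$.

\begin{lemma}\label{lem:types} \mbox{}
\begin{enumerate}

\item An $L_{0}$-elementary, colour-preserving bijection between closed subsets of models of $T$ is $L$-elementary.
In particular, $T$ is complete.

\item Let $A \subseteq B$ be small closed subsets of $\U$.
Let $c'$ be a paradoxical colouring of $G(B)$ that agrees with $c$ on $G(A)$.
Then there is an $L_{0}$-elementary map $f \colon B \rightarrow \U$ fixing $A$ such that $c(f(g)) = c'(g)$ for all $g \in G(B)$.

\end{enumerate}
\end{lemma}
\begin{proof} (1) Let the models be $M$ and $M'$, and identify the two subsets with one set $A$.
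By part (1) of Proposition~\ref{prop:facts}, the $L_{0}$-reducts have a common elementary extension $N$ in which $M \cap M' = A$.
The two colourings agree on $G(M) \cap G(M') = G(A)$.
Give the remaining orbits of $G(N)$ the standard colouring.
Then $N$ is a model of $T_{1}$, and so embeds in a model $N^{\ast}$ of $T$.
By model completeness, $M$ and $M'$ are both elementary substructures of $N^{\ast}$, and the claim follows.
For completeness, take $A = M_{0}$ and use (PC2).

(2) Take a small model $N \supseteq B$ of $T_{0}$.
Colour $G(B)$ by $c'$ and the rest of $G(N)$ by the standard colouring, and embed the result in a small model $N^{\ast}$ of $T$.
By part (1), the identity map on $A$ is $L$-elementary from $N^{\ast}$ to $\U$.
By saturation, it extends to an elementary embedding of $N^{\ast}$.
\end{proof}

\begin{center}
{\bf Proof of Theorem~\ref{thm:expansion}}
\end{center}

Proof of part (1).
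This is axiom (PC1).
There are $|S_{1}| + |S_{2}|$ pieces.

Proof of part (2).
By part (3) of Lemma~\ref{lem:basics}, there is a complete $L_{0}$-type $q$ over $\U$ that concentrates on $G$ and is fixed by $H(\U)$.
Let $N$ be an $|\U|^{+}$-saturated and strongly $|\U|^{+}$-homogeneous elementary extension of the $L_{0}$-reduct of $\U$, and let $a \in N$ realize $q$.
Keep the colouring $c$ on $G(\U)$, and give $G(N) \setminus G(\U)$ the standard colouring.
This makes $N$ a model of $T_{1}$.
Embed it in a model $N^{\ast}$ of $T$, which is then an elementary extension of $\U$.
Let $p$ be the type of $a$ over $\U$ in $N^{\ast}$.

Let $h \in H(\U)$.
Since $ha$ also realizes $q$, there is an $L_{0}$-automorphism $\tau$ of $N$ that fixes $\U$ and sends $a$ to $ha$.
It preserves the colours on $G(\U)$ trivially.
It permutes $G(N) \setminus G(\U)$ and preserves the colours there, because $\pi\tau = \pi$.
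Now $N$ is a closed subset of $N^{\ast}$, and so $\tau$ is $L$-elementary in $N^{\ast}$ by part (1) of Lemma~\ref{lem:types}.
Hence $h \cdot p = p$.

Proof of part (3).
The corresponding preservation of NTP$_{2}$ for an unconstrained generic predicate is proved in \cite[Section~7]{Ch14}.
Suppose that $\varphi(x,y)$, $\psi(x,y')$ and mutually indiscernible sequences $(b_{i})$ and $(b'_{i})$ witness the failure of inp-minimality.
We may index both sequences by $\mathbb{Q}$.
Let $a$ realize $\varphi(x,b_{0}) \wedge \psi(x,b'_{0})$.
Since $T_{0}$ is dp-minimal, we may assume by symmetry that $(b_{i})$ is $L_{0}$-indiscernible over $a$.
We obtain a contradiction by showing that $\{\varphi(x,b_{i})\}_{i}$ is consistent.
Writing $\dcl$ for definable closure in $L_{0}$, define the closed sets
$$A = \dcl(b_{i} \colon i \in \mathbb{Q}), \quad B = \dcl(Aa), \quad A_{i} = \dcl(b_{i}), \quad B_{i} = \dcl(ab_{i}).$$

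Suppose first that $a \in A$, say $a = t(b_{i_{1}}, \ldots, b_{i_{n}})$ for an $L_{0}$-definable function $t$ and an increasing tuple of indices.
By indiscernibility over $a$, the same equation holds for every increasing tuple.
Given $i$, choose the tuple to lie above both $0$ and $i$.
Then the $L$-indiscernibility of the sequence shows that $\varphi(a,b_{0})$ implies $\varphi(a,b_{i})$.
So $a$ realizes all the formulas $\varphi(x,b_{i})$.

Suppose now that $a \notin A$.
Let $\rho_{i} \colon B_{0} \rightarrow B_{i}$ be the $L_{0}$-elementary bijection that fixes $a$ and sends $b_{0}$ to $b_{i}$.
It induces an isomorphism of $\Gamma$-sets from $G(B_{0})$ to $G(B_{i})$.
We make two observations.
\begin{itemize}

\item $B_{i} \cap A = A_{i}$.
For if $e \in B_{i} \setminus A_{i}$ then $a \in \dcl(eb_{i})$ by exchange, and so $e \notin A$.
Moreover, $\rho_{i}$ maps $A_{0}$ onto $A_{i}$ preserving $c$, because $b_{0}$ and $b_{i}$ have the same $L$-type.

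\item If $i < l$ and $e \in B_{i} \cap B_{l}$, then $\rho_{i}^{-1}(e) = \rho_{l}^{-1}(e)$.
To see this, write $e = t(a,b_{i}) = t'(a,b_{l})$ with $t$ and $t'$ definable in $L_{0}$.
By indiscernibility over $a$, we have $t(a,b_{r}) = t'(a,b_{s})$ whenever $r < s$.
It follows that neither $t(a,b_{r})$ nor $t'(a,b_{r})$ depends on $r$.
So $\rho_{i}^{-1}(e) = t(a,b_{0}) = e = t'(a,b_{0}) = \rho_{l}^{-1}(e)$.

\end{itemize}
We may therefore define a colouring $c'$ of $G(B)$ to be $c$ on $G(A)$, to be $c\rho_{i}^{-1}$ on $G(B_{i})$ for each $i$, and to be standard elsewhere.
Each of these sets is a union of orbits, so $c'$ is paradoxical.
Let $f \colon B \rightarrow \U$ be given by part (2) of Lemma~\ref{lem:types}.
For each $i$, the map $f\rho_{i}$ is $L_{0}$-elementary on $B_{0}$ and preserves $c$, and so it is $L$-elementary.
It sends $a$ to $f(a)$ and $b_{0}$ to $b_{i}$.
Hence $f(a)$ realizes all the formulas $\varphi(x,b_{i})$.

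This completes the proof of Theorem~\ref{thm:expansion}.\\

We can now state our main result.

\begin{theorem}[The averaging dichotomy]\label{thm:main}
Let $T_{0}$ be a complete one-sorted theory that eliminates $\exists^{\infty}$, and let $G$ be a definable group with an $H$-invariant type.
Then the following are equivalent.
\begin{enumerate}

\item $G/H$ is amenable.

\item $G$ is definably amenable in every complete expansion of $T_{0}$ in which it has an $H$-invariant type.

\end{enumerate}
\end{theorem}
\begin{proof} The group $G/H$ does not change on passing to an expansion, so (1) implies (2) by Proposition~\ref{prop:average}.
If (1) fails, then so does (2), by Theorem~\ref{thm:expansion} and Lemma~\ref{lem:nomean}.
\end{proof}

By part (2) of Lemma~\ref{lem:basics}, we have $H = G^{00}$ both in $T_{0}$ and in every such expansion.
The theorem applies, in particular, to every definably amenable group in a one-sorted NIP theory eliminating $\exists^{\infty}$.

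For the applications, we show that the construction also respects invariance under automorphisms.

\begin{lemma}\label{lem:invariant}
Suppose that the $H$-invariant type in $T_{0}$ is invariant over $M_{0}$, and let $e$ be a small tuple in $\U$.
Then $T$ has a global type $p(x,y)$, with $x$ in $G$, that contains $\tp(e)$ in the variables $y$, and is fixed both by $\Aut(\U)$ and by $H$ acting on $x$.
\end{lemma}
\begin{proof} By enlarging $e$, we may assume that it enumerates a closed set $A$.
Choose $q$, $N$ and $a$ as in the proof of part (2) of Theorem~\ref{thm:expansion}, where now, by part (3) of Lemma~\ref{lem:basics}, the type $q$ is also invariant under $\Aut(\U)$.
Since $M_{0}$ is a model of $T_{0}$, there is an ultrafilter $\mathcal{F}$ on the $y$-tuples from $M_{0}$ containing the solution set of each $L_{0}$-formula true of $e$.
Choose $e' \in N$ satisfying precisely those $L_{0}$-formulas over $\U a$ that are satisfied by $\mathcal{F}$-almost all tuples.
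Then $e \mapsto e'$ is $L_{0}$-elementary, and $e'$ enumerates a closed set $A'$.
Furthermore $A' \cap \U = M_{0}$, since an equation $y_{i} = u$ true of $e'$ has a solution in $M_{0}$.

Colour $G(\U)$ by $c$, colour $G(A')$ by transporting $c$ from $G(A)$, and give the rest of $G(N)$ the standard colouring.
The first two prescriptions agree on $G(M_{0})$, so $N$ becomes a model of $T_{1}$.
Embed it in a model $N^{\ast}$ of $T$, and let $p$ be the type of $(a,e')$ over $\U$ in $N^{\ast}$.
By Lemma~\ref{lem:types}, the tuples $e$ and $e'$ have the same $L$-type.

Let $\sigma \in \Aut(\U)$ and $h \in H(\U)$.
By the two invariance properties of $q$, the map that extends $\sigma$ by $a \mapsto ha$ is $L_{0}$-elementary.
It fixes $M_{0}$ and so, by the choice of $e'$, it remains $L_{0}$-elementary when extended by $e' \mapsto e'$.
Extend it to an $L_{0}$-automorphism $\tau$ of $N$.
Then $\tau$ acts as $\sigma$ on $\U$, fixes $A'$ pointwise and satisfies $\pi\tau = \pi$.
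So it preserves all colours, and is $L$-elementary in $N^{\ast}$.
Taking $h = 1$ gives invariance under $\sigma$, and taking $\sigma$ to be the identity gives invariance under $h$.
\end{proof}

We now turn to the setting of the classical Banach--Tarski paradox.

\begin{theorem}[Compact Lie groups]\label{thm:lie} Let $K$ be a compact Lie group.
\begin{enumerate}

\item If $K^{\circ}$ is abelian then, in any theory, a definable group $G$ with a $G^{00}$-invariant type and with $G/G^{00} \cong K$ is definably amenable.

\item If $K^{\circ}$ is not abelian, then there is a countable, complete, inp-minimal expansion of the theory of real closed fields in which the algebraic group $G$ with $G(\R) = K$ has the following properties.
\begin{enumerate}
\item $G^{00}$ is the kernel of the standard part map, so that $G/G^{00} \cong K$.
\item $G$ has a global type with stabilizer $G^{00}$, all of whose translates are fixed by $\Aut(\U)$.
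\item $G$ has a definable paradoxical decomposition with six pieces, and so is not definably amenable.
\end{enumerate}

\end{enumerate}
\end{theorem}
\begin{proof} (1) The group $K$ is abelian-by-finite, and hence amenable.
Apply Proposition~\ref{prop:average}.

(2) The group $K$ contains a copy of $\mathrm{SU}(2)$ or of $\SO(3)$, and hence a free group of rank four \cite{Wagon}.
Choose the field $k$ of Proposition~\ref{prop:lietype} so that it contains the entries of four free generators.
The theory of real closed fields eliminates $\exists^{\infty}$ and satisfies the hypotheses of part (3) of Theorem~\ref{thm:expansion}.
So that theorem applies with $M_{0} = k$, and the resulting theory $T$ is countable and inp-minimal.
This gives (c).
By Proposition~\ref{prop:lietype} and Lemma~\ref{lem:invariant}, there is an $H$-invariant type $p$ fixed by $\Aut(\U)$.
Lemma~\ref{lem:basics} now gives (a), and shows that the stabilizer of $p$ is $G^{00}$.
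Finally, for $\sigma \in \Aut(\U)$ and $g \in G$ we have $\sigma(g \cdot p) = \sigma(g) \cdot p = g \cdot p$, since $\sigma(g)$ and $g$ have the same standard part.
\end{proof}

\begin{remark}{\em
Since real closed fields have the strict order property, these examples are not simple, and in this respect they do not subsume the example of \cite{Ch26}.
We do not know whether a group in a simple theory can have a $G^{00}$-invariant type without being definably amenable.
Nor do we decide whether groups with finitely satisfiable generics, in the sense of \cite{HPP}, are definably amenable in arbitrary theories.}
\end{remark}

A global type with bounded orbit under $\Aut(\U)$ does not fork over $\emptyset$.
So an NIP theory in which every type over $\emptyset$ has such an extension is amenable, by the characterization in \cite{HKP}.
Our last theorem shows that this fails for NTP$_{2}$ theories.
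The device of adding a principal homogeneous space is standard, and was used in \cite{CHKKMPR} to obtain a simple theory that is not amenable.

\begin{theorem}[Bounded orbits of automorphism groups]\label{thm:aut}
There is a countable complete {\rm NTP}$_{2}$ theory that is not amenable, but in which every complete type over $\emptyset$, in any small tuple of variables, has a global extension whose orbit under the automorphism group of the monster model has size at most $2^{\aleph_{0}}$.
\end{theorem}
\begin{proof} Let $T$ and $G$ be given by Theorem~\ref{thm:lie} for $K = \SO(3)$.
Add to $\U$ a new sort $Z$ with a free and transitive right action of $G$, and no further structure.
Fix $z_{0} \in Z$.
Once $z_{0}$ is named, the map $x \mapsto z_{0}x$ identifies $Z$ with $G$, and the new structure has the same definable sets as $\U$.
So its theory is NTP$_{2}$.
Its automorphisms are the maps $(g,\sigma)$, for $g \in G$ and $\sigma \in \Aut(\U)$, that act as $\sigma$ on $\U$ and send $z_{0}x$ to $z_{0}g\sigma(x)$.

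The automorphism $(g,\mathrm{id})$ sends a definable set $z_{0}X$ to $z_{0}gX$.
An automorphism-invariant measure on $Z$ would therefore give an invariant mean on $G$.
Since there is none, the theory is not amenable.

Now consider a small tuple.
We may add to it an element $z$ of $Z$, and then replace each other element $zg$ of $Z$ by $g$.
So we may assume that the tuple is $(z,e)$ with $e$ in $\U$.
Its type over $\emptyset$ is determined by the $L$-type of $e$, because the automorphisms that fix $\U$ are transitive on $Z$.
Let $p(x,y)$ be given by Lemma~\ref{lem:invariant} for $e$.
The global type of $(z_{0}x,y)$, where $(x,y)$ realizes $p$, is then an extension of $\tp(z,e)$.
Its image under $(g,\sigma)$ corresponds to $g \cdot \sigma(p) = g \cdot p$, and this depends only on the coset $gH$.
Hence its orbit has size at most $|\SO(3)| = 2^{\aleph_{0}}$.
\end{proof}

\begin{thebibliography}{99}

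\bibitem{CP} Z.~Chatzidakis, A.~Pillay, Generic structures and simple theories, {\em Ann. Pure Appl. Logic} {\bf 95} (1998), 71--92.

\bibitem{Ch14} A.~Chernikov, Theories without the tree property of the second kind, {\em Ann. Pure Appl. Logic} {\bf 165} (2014), 695--723.

\bibitem{Ch26} A.~Chernikov, A counterexample to Petrykowski's conjecture, arXiv:2609.05711.

\bibitem{CHKKMPR} A.~Chernikov, E.~Hrushovski, A.~Kruckman, K.~Krupi\'nski, S.~Moconja, A.~Pillay, N.~Ramsey, Invariant measures in simple and in small theories, {\em J. Math. Log.} {\bf 23} (2023), arXiv:2105.07281.

\bibitem{CS} A.~Chernikov, P.~Simon, Definably amenable NIP groups, {\em J. Amer. Math. Soc.} {\bf 31} (2018), 609--641.

\bibitem{CoP} A.~Conversano, A.~Pillay, Connected components of definable groups and o-minimality I, {\em Adv. Math.} {\bf 231} (2012), 605--623.

\bibitem{Hall} M.~Hall, Jr., Distinct representatives of subsets, {\em Bull. Amer. Math. Soc.} {\bf 54} (1948), 922--926.

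\bibitem{Hodges} W.~Hodges, {\em Model theory}, Cambridge University Press, 1993.

\bibitem{HKP} E.~Hrushovski, K.~Krupi\'nski, A.~Pillay, On first order amenability, arXiv:2004.08306.

\bibitem{HPP} E.~Hrushovski, Y.~Peterzil, A.~Pillay, Groups, measures, and the NIP, {\em J. Amer. Math. Soc.} {\bf 21} (2008), 563--596.

\bibitem{HP} E.~Hrushovski, A.~Pillay, On NIP and invariant measures, {\em J. Eur. Math. Soc.} {\bf 13} (2011), 1005--1061.

\bibitem{Newelski} L.~Newelski, Bounded orbits and measures on a group, {\em Israel J. Math.} {\bf 187} (2012), 209--229.

\bibitem{Simon} P.~Simon, {\em A guide to NIP theories}, Cambridge University Press, 2015.

\bibitem{Wagon} S.~Wagon, {\em The Banach--Tarski paradox}, Cambridge University Press, 1985.

\bibitem{Winkler} P.~M.~Winkler, Model-completeness and Skolem expansions, in {\em Model theory and algebra}, Lecture Notes in Mathematics {\bf 498}, Springer, 1975, 408--463.

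\end{thebibliography}

\end{document}
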